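\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Exact Cluster-Size Exponent and Breakdown of the Scaling Relation in the Chaotic Griffiths Phase of Coupled Map Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logistic maps coupled on a network can form and dissolve synchronized clusters over a whole range of parameters. Simulations have suggested a universal relation $\alpha\simeq2(\beta+1)$ between the exponent $\alpha$ of the cluster-size distribution and the exponent $\beta$ with which the number of positive Lyapunov exponents grows. Here the cluster-size distribution is derived rigorously, in the limit of fine resolution, for networks with arbitrarily weak noise that preserves synchrony. On random regular networks $\alpha=2+\eta$, where $\eta$ solves an explicit equation involving one map and one eigenvalue of the network. It follows that $2<\alpha<3$ and that $\alpha\to2$ at the synchronization threshold. Networks of bounded degree are then constructed that share one value of $\alpha$ and realize every $\beta\in[0,1]$. Hence no relation between the two exponents holds for all networks.
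\end{abstract}

\maketitle

The stability of synchronized chaos on a network is decided by the Lyapunov exponent of one element and the spectrum of the coupling matrix \cite{jost}. Much less is understood once this stability is lost and the elements split into clusters that change in time \cite{kaneko}. This regime is of interest because it can produce power laws without the tuning of a parameter, as Griffiths phases of disordered networks do \cite{munoz}.

Shinoda and Kaneko \cite{SK} simulated logistic maps on random networks and found a \emph{chaotic Griffiths phase}, in which synchrony is repeatedly approached and lost. Cluster sizes followed $P(s)\sim s^{-\alpha}$, and the number of positive Lyapunov exponents grew with the network size as $N_p\sim N^\beta$. Both exponents varied with the parameters, and the data suggested the universal relation $\alpha\simeq2(\beta+1)$. The authors supported it by a rough random-walk argument and left the theory open. Later numerical work examined the gap statistics of the Lyapunov spectrum \cite{patra}. To our knowledge, neither exponent has been derived.

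The closest theory is that of on-off intermittency \cite{fujisaka,pikovsky}. There the distance between two chaotic elements has a power-law distribution, whose exponent is a zero of the moment Lyapunov function. This idea has been applied to spatial correlations \cite{kuramoto} and to the clustering of trajectories under common forcing, for which power-law occupation numbers have also been reported \cite{wilkinson}. Rigorous versions exist for pairs of trajectories of stochastic flows \cite{BS} and of random circle maps \cite{GHL}, and for random linear recursions \cite{kesten}. Cluster sizes on a network require more. One has to control the joint shape of $N$ interacting elements, whose transverse modes grow at different rates and feed each other through a map with a critical point.

This Letter supplies that control and obtains $\alpha$ exactly. It then shows that $\beta$ can be changed while $\alpha$ is held fixed. Complete proofs are given in the Supplemental Materials, S1--S6.

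Let $T$ be the symmetric, nonnegative adjacency matrix of a connected network, with degrees $k_i=\sum_jT_{ij}$. For $0<\epsilon<1$, the coupling matrix $M_{ij}=(1-\epsilon)\delta_{ij}+\epsilon T_{ij}/k_i$ is self-adjoint for $\ip{u}{v}=\sum_ik_iu(i)v(i)/\sum_ik_i$. We write $X=\ip{\mathbf 1}{x}$ for the mean field, $u=\Pi x=x-X\mathbf 1$ for the deviation from it, and $\sigma=\|u\|$ for the spread. The dynamics are
\begin{equation}
x_{n+1}=Mf_n(x_n)+\kappa\,\sigma_n^2\,\Pi\zeta_n,\qquad f_n(x)=1-a_n(x+\xi_n)^2,
\label{model}
\end{equation}
where $f_n$ acts on each element. The variables $a_n,\xi_n,\zeta_n(i)$ are independent, with laws that do not depend on $n$. Here $\xi_n$ is uniform on $[-\nu,\nu]$ and $\zeta_n(i)$ is uniform on $[-1,1]$. The parameter $a_n$ may be constant; its support is a compact subset of $(0,2)$ with maximum $\bar a>1$. We fix $B>1$ with $\bar a(B+\nu)^2\le2$ and require $2\kappa B^2\le B-1$. Then the set of $x\in[-B,B]^N$ with $|X|\le1$ is invariant, and $|f_n'|\le\Lambda=2\bar a(B+\nu)$ on it.

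The model of Ref.~\cite{SK} is the case $\nu=\kappa=0$, $a_n=a$. We take $\nu,\kappa>0$, but both may be arbitrarily small. The common noise $\xi_n$ smooths out the periodic windows, which are dense in $a$ \cite{dense}. The noise $\zeta_n$ breaks exactly invariant cluster states. It vanishes to second order at synchrony, and the exponent found below does not depend on $\kappa$.

A single element $X_{n+1}=f_n(X_n)$ moves in $J=[1-\bar a(1+\nu)^2,1]$. Let $\lambda_0$ be its Lyapunov exponent. We make three assumptions \cite{note}.

(A) The element has a single band: from each point of $J$, each open subinterval is reached with positive probability.

(B) Among the eigenvalues of $M$ on $\mathbf 1^\perp$, only one, counted with multiplicity, has the largest modulus $r$. Its unit eigenvector is denoted by $\varphi$.

(C) Synchrony is unstable: $\lambda_\perp=\lambda_0+\ln r>0$.

The exponent that governs the clusters is the positive solution $\eta$ of
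\begin{equation}
\rho(\eta)=r^{\eta},\qquad
\rho(q)=\lim_{n\to\infty}\Big(\E\,\big|f_0'(X_0)\cdots f_{n-1}'(X_{n-1})\big|^{-q}\Big)^{1/n},
\label{eta}
\end{equation}
where $\rho$ refers to a single element. The solution is unique, lies in $(0,1)$, and increases strictly with $r$. Near the threshold, $\eta=2\lambda_\perp/D+O(\lambda_\perp^2)$, with $D=(\ln\rho)''(0)>0$ (S1).

Under (A)--(C), Eq.~(\ref{model}) has stationary states in which $\sigma>0$ almost surely. We call such a state \emph{resynchronizing} if $\PP(\sigma<t)>0$ for every $t>0$. This is our formalization of the chaotic Griffiths phase; the only alternative is that the spread stays bounded away from zero. All these states are resynchronizing if $2a_n(B+\nu)r+\kappa B<1$ occurs with any positive probability, however small (S3).

As in Ref.~\cite{SK}, a cluster consists of the elements that fall in one bin of width $\delta$. We place the grid of bins at random, and denote by $\mathcal N_\delta(s)$ the mean number of clusters with at least $s$ elements. The results are as follows.

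(i) \emph{Cluster law on a given network.} Order the entries of $\varphi$ as $\varphi_1\le\dots\le\varphi_N$, and put $H_j=\sum_{i=1}^{N-j}(\varphi_{i+j}-\varphi_i)^{-\eta}$, with $H_j=0$ for $j\ge N$. In every resynchronizing state there is $C_*>0$ such that the amplitude $z=\ip{\varphi}{x}$ obeys $\PP(|z|<t)\sim C_*t^\eta$ as $t\to0$. Moreover,
\begin{equation}
\mathcal N_\delta(s)\sim\frac{C_*}{1+\eta}\,\delta^\eta\,(H_{s-1}-H_s)\qquad(\delta\to0)
\label{law}
\end{equation}
for every $s\le N$ that exceeds the largest multiplicity of an entry of $\varphi$. Thus $P(s)\propto H_{s-1}-2H_s+H_{s+1}$ for these $s$, and the details of the bursts enter only through a prefactor.

(ii) \emph{Exponent on random regular networks.} Fix the degree $k\ge3$, assume (A), and suppose that (C) holds with
\begin{equation}
r=1-\epsilon+2\epsilon\sqrt{k-1}/k .
\label{redge}
\end{equation}
Let $\delta\to0$ and then $N\to\infty$. For any resynchronizing states and any $0<y<1$, the ratio $\mathcal N_\delta(\lceil yN\rceil)/\mathcal N_\delta(\lceil N/2\rceil)$ converges in probability to $Q(y)/Q(1/2)$, where
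\begin{equation}
Q(y)=\int\Delta_y(c)^{-1-\eta}\,dc\ \sim\ \frac{y^{-1-\eta}}{(2\pi)^{\eta/2}\sqrt{1+\eta}}\qquad(y\to0).
\label{Q}
\end{equation}
Here $\Delta_y(c)$ is the length of the interval that starts at $c$ and has standard Gaussian mass $y$, or $\infty$ if there is none. Since $Q$ is a cumulative distribution, the cluster-size exponent is
\begin{equation}
\alpha=2+\eta,\qquad 2<\alpha<3 .
\label{alpha}
\end{equation}

(iii) \emph{Independence of $\alpha$ and $\beta$.} Let $G$ be a connected network with $K$ elements. Let $F$ be a $d$-regular graph with $m$ vertices whose nontrivial normalized adjacency eigenvalues have modulus at most $3/\sqrt d$. The product $T=T_G\otimes T_F$ replaces each element of $G$ by a module of $m$ elements, and multiplies the degrees only by $d$. Suppose that
\begin{equation}
r_0\Lambda<1,\qquad r_0=1-\epsilon+3\epsilon/\sqrt d ,
\label{module}
\end{equation}
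which can be arranged for any $\epsilon>1-1/\Lambda$. If the elements of each module share one value of $\zeta_n$, the product has the same stationary states as $G$, with every cluster $m$ times larger and with the same $N_p$. For suitable $G$, varying $m$ gives families of bounded degree with one common $\alpha$, given by Eq.~(\ref{alpha}), and any prescribed $\beta\in[0,1]$. A family with $\beta=0$ and $\alpha>2$ is also obtained when all $\zeta_n(i)$ are independent.

The statement about products holds in the noise-free model too, with $\Lambda=2a$. For $\epsilon>1-1/(2a)$, any family with exponents $(\alpha,\beta)$ therefore yields families with exponents $(\alpha,\beta')$ for all $0<\beta'<\beta$. The failure of universality is thus not caused by the noise.

The origin of Eq.~(\ref{alpha}) can be seen informally. Near synchrony, $\ln|z|$ performs a random walk with drift $\lambda_\perp$, and rare excursions against the drift reach $|z|=t$ with weight $t^{\eta-1}dt$. During a long excursion the other modes die out, so the elements lie at $X+z\varphi_i$. They occupy about $t/\delta$ bins, each with $s\approx N\delta/t$ elements. Changing variables in $(t/\delta)\,t^{\eta-1}dt$ gives $s^{-2-\eta}ds$. The bound $\eta<1$ comes from the critical point, which makes $\E|f'|^{-q}$ diverge at $q=1$. The exponent sees only the edge of the spectrum of $M$, while $N_p$ depends on how many modes can expand.

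Equations (\ref{eta}), (\ref{redge}) and (\ref{alpha}) reproduce two observations of Ref.~\cite{SK}: $\alpha$ decreases with $\epsilon$ and $k$, and it approaches $2$ at the boundary of the synchronized phase. The values between $3$ and $4$ reported there cannot occur in our limit. We do not decide whether they are due to finite $\delta$, finite $N$, or the absence of noise. Our proofs take $\delta\to0$ first and are not uniform as the noise vanishes. Result (i) covers any Erd\H{o}s--R\'enyi sample satisfying (A)--(C), but we do not evaluate its large-$N$ limit. The value of $\beta$ on unstructured random networks at intermediate coupling also remains open.

In summary, the cluster-size distribution of a resynchronizing network is fixed by the large deviations of one map and by the leading transverse mode. This gives a continuously varying exponent $\alpha=2+\eta$, while $\beta$ can be adjusted independently through the modular structure. A power law of cluster sizes, such as is sought in biological networks, therefore does not by itself measure the number of chaotic degrees of freedom.

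\bigskip
\noindent{\Large\bf SUPPLEMENTAL MATERIALS}
\medskip

\noindent{\bf S1} \emph{The single element.} For $\mathrm{Re}\,q<1$ and $X\in[-1,1]$, define
\[
\LL_qg(X)=\E\big[|f'(X)|^{-q}g(f(X))\big]=\frac1{2\nu}\int_{X-\nu}^{X+\nu}\E_a\big[|2at|^{-q}g(1-at^2)\big]\,dt .
\]
This operator maps bounded functions boundedly to H\"older functions of exponent $\min(1,1-\mathrm{Re}\,q)$. It is therefore compact and analytic in $q$, both on continuous functions and on $C^\theta$ for any smaller exponent $\theta$. Since $\LL_qg$ depends only on $g|_J$, its nonzero spectrum is that of its restriction to $J$.

For real $q$ the restriction is positive, and irreducible by (A). The spectral radius of such a compact operator is a positive, algebraically simple eigenvalue with a strictly positive eigenfunction $h_q$ \cite{schaefer}. Write $S_n=f_n'(X_n)$, $A_n=S_0\cdots S_{n-1}$ and $\Gamma(q)=r^{-q}\rho(q)$. It follows that this eigenvalue is $\rho(q)$, that it is analytic, and that
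\begin{equation}
\E|A_nr^n|^{-q}\asymp\Gamma(q)^n\quad\text{uniformly in $n$ and $X_0$}.
\label{growth}
\end{equation}
The case $q=0$ shows that the element has a unique stationary measure.

By H\"older's inequality $\ln\rho$ is convex. Perturbation theory at $\rho(0)=1$ gives $(\ln\rho)'(0)=-\lambda_0$ and $D=\E[(\ln|S_0|-\lambda_0+b(X_1)-b(X_0))^2]$ in the stationary state, where $b$ is a continuous solution of the Poisson equation. Since $0\in J$, the variable $\ln|S_0|$ is unbounded, so $D>0$.

Next, $\rho(q)\to\infty$ as $q\uparrow1$. Let $U=(-\nu/2,\nu/2)$. By (A) and continuity, there is $n_0$ such that all points near $1$ reach $U$ at time $n_0$ with probability bounded below. From $U$, small values of $t=X+\xi$ lead to points near $1$. Hence $\LL_q^{n_0+1}1_U\ge c(1-q)^{-1}1_U$ for $0\le q<1$, which proves the claim.

Thus $q^{-1}\ln\rho(q)$ increases strictly from $-\lambda_0$ to $\infty$ on $(0,1)$. This gives the stated properties of $\eta$. It also gives $\Gamma<1$ on $(0,\eta)$, $\Gamma>1$ on $(\eta,1)$, and $\Gamma'(\eta)>0$.

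Finally, $I-r^{-q}\LL_q$ is invertible for $q=\eta+i\tau$ with $\tau\ne0$. Otherwise $r^{-q}\LL_qg=g$ for some $g\neq0$. The function $\tilde g=g/h_\eta$ is then a weighted average, with positive weights of total mass one, of $|rf'(X)|^{-i\tau}\tilde g(f(X))$. The subset of $J$ where $|\tilde g|$ is maximal is closed and invariant, so it equals $J$ by (A). Equality in the triangle inequality gives $|rf'(X)|^{-i\tau}\tilde g(f(X))=\tilde g(X)\neq0$ almost surely. At $X=0$ this forces $|\xi|^{-i\tau}$ to converge as $\xi\to0$, which is false.

\medskip
\noindent{\bf S2} \emph{Elementary estimates.} With $S=f'(X)$ and entrywise squares, one step of Eq.~(\ref{model}) is exactly
\begin{equation}
X'=f(X)-a\sigma^2,\qquad u'=SMu+e,\qquad e=-aM\Pi(u^2)+\kappa\sigma^2\Pi\zeta .
\label{step}
\end{equation}
Let $M\varphi=\omega\varphi$, so that $|\omega|=r$. For $w\perp\mathbf 1$ with $\ip w\varphi\ne0$, put $w_j=\omega^{-j}M^jw$. The closure $\mathcal U$ of $\{w_j\}$ is compact, is invariant under $w\mapsto w_1$, and does not contain $0$. Hence the density of $\ip w\zeta$ is bounded uniformly over $w\in\mathcal U$. In S2--S5, constants $C$ may depend on the network, the noise, the exponents and $\mathcal U$. Dependence on a number of steps $L$ is written $C_L$.

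Let $Y_0,\dots,Y_{L-1}$ be independent, with $|Y_j|\le C_0b_j$ and with densities at most $C_0/b_j$ (or $Y_j=0$ if $b_j=0$). For $0<\gamma<1$ and real $b$,
\begin{equation}
\E\Big|b+\sum_jY_j\Big|^{-\gamma}\le CL^\gamma\big(|b|+\max_jb_j\big)^{-\gamma}.
\label{small}
\end{equation}
Indeed, if $|b|\ge2C_0L\max b_j$, the sum has modulus at least $|b|/2$. Otherwise, integrating over the $Y_j$ with the largest $b_j$ gives the bound $C(\max b_j)^{-\gamma}$.

Apply Eq.~(\ref{small}) to $\ip w{u'}=\omega S\ip{w_1}u+\ip we$, with $a,\xi$ fixed and $b_0=\sigma^2$. Then average over $a,\xi$, using $\E\min(|S|,1)^{-\gamma}\le C$, and iterate. For $w\in\mathcal U$, $L\geq1$ and $0<\gamma<1$ this gives
\begin{equation}
\E|\ip w{u_L}|^{-\gamma}\le C_L\big(|\ip{w_L}{u_0}|+\sigma_0^2\big)^{-\gamma}.
\label{crude}
\end{equation}

\medskip
\noindent{\bf S3} \emph{The main moment bound.} Let $r_2\in(0,r)$ bound the moduli of the remaining transverse eigenvalues. Put $\theta=\frac12\min(\eta,1-\eta)$, and choose $p\in(\eta,\eta+\theta/2)$ so close to $\eta$ that $\Gamma(p)(r_2/r)^\theta<1$. Then $\gamma=p+\theta<1$ and $\Gamma(p-\theta/2)<1$. Define
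\[
v=u-z\varphi,\qquad R=\|v\|+\sigma^{3/2},\qquad V_w=\frac{R^\theta}{|\ip wu|^{\gamma}},\qquad \tilde V_w=\frac{R^\theta}{(|\ip wu|+\sigma^2)^{\gamma}} .
\]

\emph{Lemma.} In every stationary state with $\sigma>0$ almost surely, $\E V_w<\infty$ for all $w\perp\mathbf 1$ with $\ip w\varphi\ne0$.

\emph{Proof.} We first show that, for fixed $L$ and uniformly in $w\in\mathcal U$,
\begin{equation}
\limsup_{\sigma_0\to0}\frac{\E V_w(x_L)}{\tilde V_{w_L}(x_0)}\le CL^\gamma\Big[\big(\Gamma(p)(r_2/r)^\theta\big)^L+\Gamma(p-\theta/2)^L\Big].
\label{block}
\end{equation}
Take a sequence of pairs $(w,x_0)$ with $\sigma_0\to0$, and put $d_0=|\ip{w_L}{u_0}|+\sigma_0^2$. Along a subsequence, $w$ and $X_0$ converge, $u_0/\sigma_0\to\hat u$, $\ip{w_L}{u_0}/d_0\to b$ and $\sigma_0^2/d_0\to c$, with $|b|+c=1$. Use the same noise throughout. The slopes then converge to those of a single element, which do not depend on $\zeta$, and $u_j/\sigma_0\to y_j=A_jM^j\hat u$. Iterating Eq.~(\ref{step}) gives, almost surely,
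\[
\frac{\ip w{u_L}}{d_0}\to A_L\omega^L\Big(b+\sum_{j=0}^{L-1}Y_j\Big),\qquad
Y_j=\frac{c\,\ip{w_{L-1-j}}{-a_jM\Pi(y_j^2)+\kappa\|y_j\|^2\zeta_j}}{A_{j+1}\,\omega^{j+1}} .
\]
Condition on all $a_j$ and $\xi_j$. The $Y_j$ are then independent. They satisfy the hypotheses of Eq.~(\ref{small}) with $b_j=c\|y_j\|^2/(|A_{j+1}|r^{j+1})$ and with $C_0$ independent of $L$. As $b_0\ge c/\Lambda$, the conditional expectation of $|\text{limit}|^{-\gamma}$ is at most $CL^\gamma|A_Lr^L|^{-\gamma}$. Since $\sigma_0^2/R_0\to0$, Eq.~(\ref{step}) also gives
\[
\limsup R_L/R_0\le|A_L|r_2^L+|A_Lr^L|^{3/2}.
\]
The ratios $V_w(x_L)/\tilde V_{w_L}(x_0)$ are uniformly integrable, because $R_L\le C_LR_0$ and Eq.~(\ref{crude}) holds with an exponent larger than $\gamma$. We may thus pass to the limit. Multiplying the two bounds and using Eq.~(\ref{growth}) proves Eq.~(\ref{block}).

Choose $L$ so that the right side of Eq.~(\ref{block}) is below $1/4$. Use this for small $\sigma_0$, and Eq.~(\ref{crude}) otherwise, to obtain $\E V_w(x_L)\le\frac12\tilde V_{w_L}(x_0)+C_L$. Since $\tilde V\le V$, iteration yields
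\begin{equation}
\E V_w(x_{jL})\le2^{-j}\tilde V_{w_{jL}}(x_0)+2C_L\le2^{-j}\sigma_0^{-2\gamma}R_0^\theta+2C_L .
\label{drift}
\end{equation}
Apply this to $\min(V_w,n)$ in the stationary state, and let $j\to\infty$ and then $n\to\infty$. This gives $\E V_w\le2C_L$. $\square$

Equations (\ref{crude}) and (\ref{drift}) also bound $\E V_\varphi(x_n)$ uniformly in $n\ge1$, for any start with $\sigma_0>0$. Since $V_\varphi\ge\sigma^{-(p-\theta/2)}$, every limit point of the time-averaged laws is a stationary state with $\sigma>0$ almost surely. Finally, $\sigma'\le[2a_n(B+\nu)r+\kappa B]\sigma$. If the bracket is below $1$ with positive probability, long runs of such steps make every such state resynchronizing.

\medskip
\noindent{\bf S4} \emph{The tail of $z$.} We use a Mellin-transform form of Goldie's implicit renewal method \cite{kesten}. Draw $x$ from a resynchronizing state, and let $x'$ be its successor. By the Lemma, $z\neq0$ almost surely. For $-\theta<\mathrm{Re}\,q<p$ and $g\in C^\theta[-1,1]$, put
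\[
\mathcal E_q(g)=\E\big[|z'|^{-q}g(X')-|rSz|^{-q}g(f(X))\big].
\]
For $t_1,t_2>0$ we have $|t_1^{-q}-t_2^{-q}|\le C|t_1-t_2|^\theta(t_1^{-\mathrm{Re}\,q-\theta}+t_2^{-\mathrm{Re}\,q-\theta})$, locally uniformly in $q$. This follows by treating separately the cases where the ratio of the two numbers is below or above $2$. By Eq.~(\ref{step}), both $z'-\omega Sz$ and $X'-f(X)$ are $O(\sigma^2)$. The integrand is therefore bounded by
\[
C\|g\|_{C^\theta}\,\sigma^{2\theta}\big(|z'|^{-\gamma}+|Sz|^{-\gamma}\big).
\]
By Eq.~(\ref{crude}) and $\sigma^2\le CR$, this has expectation at most $C\|g\|_{C^\theta}\E V_\varphi<\infty$. Thus $\mathcal E_q$ is a bounded functional, analytic in the whole strip.

For $\mathrm{Re}\,q<0$, stationarity gives $\mathcal E_q(g)=\E\big[|z|^{-q}\,((I-r^{-q}\LL_q)g)(X)\big]$. Hence
\begin{equation}
\Phi(q):=\E|z|^{-q}=\mathcal E_q\big((I-r^{-q}\LL_q)^{-1}1\big).
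\label{mellin}
\end{equation}
The right side is meromorphic in the strip, by the analytic Fredholm theorem. It has no pole at $0$, because $\Phi$ is bounded as $q\uparrow0$. It has none on $(0,\eta)$, because $\Gamma<1$ there. Landau's theorem states that the Laplace transform of a positive measure is singular at its real abscissa of convergence \cite{widder}. So $\Phi$ converges for $\mathrm{Re}\,q<\eta$. By S1, $\Phi(q)-c_*/(\eta-q)$ extends analytically across the line $\mathrm{Re}\,q=\eta$, for some $c_*\ge0$.

Suppose that $c_*=0$. Then Landau's theorem and $|z|\le\sigma$ give $\E\sigma^{-q}<\infty$ for some $q\in(\eta,1)$. On the other hand, $\limsup_{\sigma_0\to0}\sigma_L/\sigma_0\le|A_L|r^L$. Fatou's lemma, Eq.~(\ref{growth}) and $\Gamma(q)>1$ therefore provide $L$ and $t>0$ such that $\E[\sigma_L^{-q}\mid x_0]\ge3\sigma_0^{-q}$ whenever $0<\sigma_0\le t$. Paths with $\sigma_L>\sigma_0$ contribute at most $\sigma_0^{-q}$ to this expectation. By stationarity,
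\[
\E[\sigma^{-q};\sigma\le t]\ge2\,\E[\sigma^{-q};\sigma\le t].
\]
This is impossible, as the expectation is finite and, in a resynchronizing state, positive. Hence $c_*>0$.

Let $Z=-\ln|z|$ and $W(t)=\E[e^{(\eta+1)Z};Z\le t]$. The nondecreasing function $W$ has Laplace--Stieltjes transform $\Phi(\eta+1-\lambda)$. This converges for $\mathrm{Re}\,\lambda>1$, and extends continuously to $\mathrm{Re}\,\lambda=1$ after subtraction of $c_*/(\lambda-1)$. Under these conditions the Wiener--Ikehara theorem \cite{widder} gives $W(t)\sim c_*e^t$. Integration by parts yields $\PP(Z>t)\sim(c_*/\eta)e^{-\eta t}$. This is the tail in (i), with $C_*=c_*/\eta$.

\medskip
\noindent{\bf S5} \emph{Counting clusters.} For $y\in\mathbb R^N$, let $n_s(y)$ be the Lebesgue measure of the set of $b$ for which $[b,b+1)$ contains at least $s$ entries of $y$. This function is bounded, even and Lipschitz, and $\mathcal N_\delta(s)=\E\,n_s(u/\delta)$.

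Let $s$ be as in (i). If $n_s(u/\delta)>0$, then $|u(i)-u(j)|<\delta$ for some pair with $\varphi(i)\ne\varphi(j)$. This difference has the form $\ip wu$ with $w\perp\mathbf 1$ and $\ip w\varphi\ne0$. If $n_s(z\varphi/\delta)>0$, then $|z|\le C\delta$. Choose $\tau>0$ with $p-\theta\tau>\eta$, and consider two events.

On the event $\|v\|>\delta^{1+\tau}$, either count being nonzero forces one of finitely many $V_w$ to exceed $c\,\delta^{-p+\theta\tau}$. By the Lemma, this has probability $o(\delta^\eta)$. On the complementary event, both counts vanish unless $|z|\le C\delta$, and they differ by at most $C\delta^\tau$. By S4, this contributes $O(\delta^{\eta+\tau})$. Therefore
\[
\delta^{-\eta}\mathcal N_\delta(s)=\delta^{-\eta}\,\E\,n_s(z\varphi/\delta)+o(1)\to C_*\eta\int_0^\infty t^{\eta-1}n_s(t\varphi)\,dt .
\]
Let $\Delta^{(s)}(c)$ be the distance from $c$ to the $s$th entry of $\varphi$ in $[c,\infty)$, or $\infty$ if there is none. Substituting $b=tc$ and integrating over $t<1/\Delta^{(s)}(c)$ turns the last integral into $(1+\eta)^{-1}\int\Delta^{(s)}(c)^{-1-\eta}dc$. On $(\varphi_{i-1},\varphi_i]$, with $\varphi_0=-\infty$, we have $\Delta^{(s)}(c)=\varphi_{i+s-1}-c$. Summing over $i\le N-s+1$ gives
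\begin{equation}
\int\Delta^{(s)}(c)^{-1-\eta}dc=(H_{s-1}-H_s)/\eta ,
\label{width}
\end{equation}
which proves Eq.~(\ref{law}).

For (ii) we use the following facts about random $k$-regular graphs.

First, the extreme nontrivial adjacency eigenvalues tend to $\pm2\sqrt{k-1}$ \cite{friedman}, and the rescaled top ones converge to the Airy$_1$ point process \cite{HMY}, whose points are distinct. So (B) holds with probability tending to one, and $r$ tends to the value in Eq.~(\ref{redge}).

Second, the empirical law of the entries of $\varphi$ is, with probability tending to one, close to a centered Gaussian of some variance $\varsigma^2\le1$ \cite[Thm.~1]{BSz}.

Third, one entry of $\varphi$, with a random sign, converges in law to a standard Gaussian \cite[Thm.~1.1]{HHY}.

The last two facts give $\E e^{-\varsigma^2/2}\to e^{-1/2}$, so $\varsigma\to1$ in probability. Hence the empirical distribution function converges uniformly, in probability, to the Gaussian one.

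Take $s=\lceil yN\rceil$. The multiplicities of the entries are $o(N)$, so (i) applies, and $\Delta^{(s)}(c)\to\Delta_y(c)$ for almost every $c$. For large $N$, this width is bounded below by a positive constant. It is also infinite for $c>C$ and at least $|c|-C$ for $c<-C$. Since $\eta$ is continuous in $r$, dominated convergence shows that Eq.~(\ref{width}) tends to $Q(y)$.

Finally, when $\Delta_y(c)$ is finite, $y/\Delta_y(c)$ is the average of the Gaussian density $\phi$ over an interval starting at $c$. It tends to $\phi(c)$ as $y\to0$, and is bounded by $C/(1+|c|)$. Thus $y^{1+\eta}Q(y)\to\int\phi^{1+\eta}$, which is Eq.~(\ref{Q}).

\medskip
\noindent{\bf S6} \emph{Product networks.} For even $d$, suitable graphs $F$ exist for all $m\ge m_0(d)$ \cite{friedman}. On vectors that are constant in each module, $M$ acts as the coupling matrix of $G$. Let $\Pi_0$ project onto the orthogonal complement of these vectors. Then $\Pi_0$ commutes with $M$, and $\|M\Pi_0\|\le r_0$.

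When $\zeta_n$ is shared within modules, $\|\Pi_0x'\|\le r_0\Lambda\|\Pi_0x\|$, because a $\Lambda$-Lipschitz map multiplies the variance in a module by at most $\Lambda^2$. By Eq.~(\ref{module}), every stationary state is supported on $\Pi_0x=0$, where the dynamics are those of $G$. The Jacobian is
\begin{equation}
\mathsf J=M\mathsf S+2\kappa\,(\Pi\zeta)\ip u{\cdot},\qquad \mathsf S=\mathrm{diag}\big(f'(x(i))\big).
\label{jac}
\end{equation}
On $\Pi_0x=0$ it commutes with $\Pi_0$, and $\|\mathsf J\Pi_0\|\le r_0\Lambda<1$. All additional Lyapunov exponents are thus negative. This proves the statement about products, with or without noise. Taking $m\asymp K^{\beta/\beta'-1}$ changes $\beta$ into $\beta'$.

To realize every $\beta$, take an element that satisfies (A), has $\lambda_0>0$, and has $2a_n(B+\nu)+\kappa B<1$ with positive probability. Let $G$ be a random $k$-regular graph with a loop of weight $\ell$ at each vertex. The loops replace $\epsilon$ by $\epsilon'=\epsilon k/(k+\ell)$ on $G$, and do not affect Eq.~(\ref{module}). For small $\epsilon'$, (C) holds, resynchronizing states exist by S3, and (ii) applies. We show that $N_p\asymp K$ in every ergodic stationary state, once $\epsilon'+\kappa$ is small.

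The function $\psi(x)=\E\ln|f'(x)|$ is continuous. The single element has a unique stationary measure, so there is $L$ such that the expected average of $\psi$ over $L$ steps exceeds $3\lambda_0/4$ from every initial point. For $L$ steps, each element of $G$ stays within $C_L(\epsilon'+\kappa)$ of a single element driven by the same noise, with $C_L$ independent of $K$. Hence $\E\psi(x(i))\ge\lambda_0/2$ for every $i$.

By Eq.~(\ref{jac}), $\det\mathsf J=\det(M\mathsf S)(1+Y)$, where $Y$ is linear in $\zeta$. Given the other variables, $Y$ is symmetric and unimodal, and so is a mixture of uniform laws on intervals $[-t,t]$. For those laws, $\E\ln|1+Y|$ is bounded below uniformly in $t$. The eigenvalues of $M$ are at least $1-2\epsilon'$, and therefore
\[
\sum_j\lambda_j=\E\ln|\det\mathsf J|\ge K\big[\lambda_0/2+\ln(1-2\epsilon')\big]-C .
\]
Each exponent is at most $\ln(\Lambda+2\kappa B)$, so $cK\le N_p\le K$ for large $K$. With $N=Km$, the choice $m\asymp K^{1/\beta-1}$ gives $N_p\asymp N^\beta$ for $0<\beta\le1$. The choice $m=2^K$ gives $N_p=O(\ln N)$, that is, $\beta=0$. The cluster law as a function of $s/N$ is that of $G$ in every case.

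Lastly, keep this $G$ and let all $\zeta_n(i)$ on the product be independent. Since $r>e^{-\lambda_0}\ge1/\Lambda>r_0$, the leading transverse mode is $\varphi\otimes\mathbf 1$. Its entries have the same empirical law as those of $\varphi$, so S5 again gives $\alpha=2+\eta$. By Eq.~(\ref{jac}), all but $K+1$ singular values of $\mathsf J$ are at most $r_0\Lambda$. For $j>K+1$, the sum of the $j$ largest exponents is thus at most
\[
(K+1)\ln(\Lambda+2\kappa B)+(j-K-1)\ln(r_0\Lambda).
\]
This forces $N_p=O(K)$. With $m=2^K$ we obtain $\beta=0$ and $\alpha>2$, which completes the proof of (iii).

\begin{thebibliography}{99}

\bibitem{jost} J. Jost and M. P. Joy, Phys. Rev. E {\bf 65}, 016201 (2001).

\bibitem{kaneko} K. Kaneko, Physica D {\bf 41}, 137 (1990).

\bibitem{munoz} M. A. Mu\~noz, R. Juh\'asz, C. Castellano and G. \'Odor, Phys. Rev. Lett. {\bf 105}, 128701 (2010).

\bibitem{SK} K. Shinoda and K. Kaneko, Phys. Rev. Lett. {\bf 117}, 254101 (2016); arXiv:1605.02191.

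\bibitem{patra} S. K. Patra and A. Ghosh, EPL {\bf 117}, 60002 (2017).

\bibitem{fujisaka} H. Fujisaka and T. Yamada, Prog. Theor. Phys. {\bf 74}, 918 (1985); N. Platt, E. A. Spiegel and C. Tresser, Phys. Rev. Lett. {\bf 70}, 279 (1993).

\bibitem{pikovsky} A. S. Pikovsky and P. Grassberger, J. Phys. A {\bf 24}, 4587 (1991).

\bibitem{kuramoto} Y. Kuramoto and H. Nakao, Phys. Rev. Lett. {\bf 76}, 4352 (1996).

\bibitem{wilkinson} M. Wilkinson, B. Mehlig, K. Gustavsson and E. Werner, Clustering of exponentially separating trajectories, arXiv:1001.2788; M. Pradas, A. Pumir, G. Huber and M. Wilkinson, Convergent chaos, arXiv:1701.08262.

\bibitem{BS} P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields {\bf 80}, 169 (1988).

\bibitem{GHL} V. P. H. Goverse, A. J. Homburg and J. S. W. Lamb, Intermittent two-point dynamics at the transition to chaos for random circle endomorphisms, arXiv:2503.08244.

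\bibitem{kesten} H. Kesten, Acta Math. {\bf 131}, 207 (1973); C. M. Goldie, Ann. Appl. Probab. {\bf 1}, 126 (1991).

\bibitem{dense} J. Graczyk and G. \'Swi\c{a}tek, Ann. Math. {\bf 146}, 1 (1997); M. Lyubich, Acta Math. {\bf 178}, 185 (1997).

\bibitem{note} Assumption (A) holds whenever $1-\bar ax^2$ is topologically mixing on $[1-\bar a,1]$. For a positive-measure set of such parameters, the weakly noisy map has an expanding inducing scheme with integrable return times, and hence $\lambda_0>0$: V. Baladi, M. Benedicks and V. Maume-Deschamps, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 35}, 77 (2002); W. Shen, On stochastic stability of non-uniformly expanding interval maps, arXiv:1107.2537. Both properties persist if $a_n$ takes a smaller value with sufficiently small probability, since the unique stationary measure depends continuously on that probability.

\bibitem{schaefer} H. H. Schaefer, {\sl Banach Lattices and Positive Operators} (Springer, 1974), Chap.~V.

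\bibitem{widder} D. V. Widder, {\sl The Laplace Transform} (Princeton University Press, 1941), Chaps.~II and V.

\bibitem{friedman} J. Friedman, Mem. Amer. Math. Soc. {\bf 195}, no.~910 (2008).

\bibitem{HMY} J. Huang, T. McKenzie and H.-T. Yau, Ramanujan property and edge universality of random regular graphs, arXiv:2412.20263.

\bibitem{BSz} \'A. Backhausz and B. Szegedy, On the almost eigenvectors of random regular graphs, arXiv:1607.04785.

\bibitem{HHY} Y. He, J. Huang and H.-T. Yau, Gaussian waves and edge eigenvectors of random regular graphs, arXiv:2502.08897.

\end{thebibliography}
\end{document}
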